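# TWO-SIDED IDEALS IN LOOP ALGEBRAS, YANGIANS AND QUANTUM AFFINE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Introduction.** We show that the enveloping algebra of an affine Kac–Moody algebra does not satisfy the ascending chain condition on two-sided ideals. The same is true for loop algebras, current algebras, Yangians and quantum affine algebras.

The problem comes from work of Sierra and her collaborators. The enveloping algebra of the Witt algebra is not noetherian [SW], but Petukhov and Sierra conjectured the chain condition on two-sided ideals for the positive Witt algebra [PS]. León Sánchez and Sierra proved the chain condition on *radical Poisson* ideals in the symmetric algebra of any graded simple Lie algebra of polynomial growth, loop algebras included [LS]. For affine Kac–Moody algebras, Biswal and Sierra proved that the enveloping algebra is simple at each nonzero level, and that its proper quotients at level zero have polynomial growth [BS]. These results suggest that two-sided ideals are scarce, and they left the chain condition open.

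Our negative answer follows from a general statement (Theorem 1): if $U(L)$ satisfies the chain condition, then $L$ has finite dimensional image in every algebra with a polynomial identity. The mechanism is the following. A tensor product $V(a)\otimes V^*(b)$ is simple for generic spectral parameters, but it contains the same trivial module at each point of the curve $a=b$. The functions on this curve then give infinitely many copies of one simple bimodule. To lift them to ideals we use Razmyslov's trace identity [Ra]. This step is close in spirit to the classical theory of trace rings [MR, Chapter 13] and to Cauchon's theorem that a semiprime PI ring with the chain condition on two-sided ideals is noetherian [Ca].

Section 1 gives the criterion for an arbitrary algebra. Section 2 treats Lie algebras (Theorems 1 and 2) and contains an explicit chain of ideals. Section 3 treats Yangians and quantum affine algebras (Theorem 3), where the failure occurs at every finite dimensional simple module of type 1. Nothing is claimed about the Witt and Virasoro algebras.

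## 1. Degenerations of simple modules.

**1.0. Conventions.** The ground field $k$ is algebraically closed of characteristic zero. Algebras are associative and unital, and *ideal* means two-sided ideal. An algebra *has ACC* if every ascending chain of ideals is stationary. This property passes to quotients. A *PI algebra* is an algebra which satisfies a polynomial identity.

If $K\supset k$ is a field, a $k$-subalgebra of $M_n(K)$ is *full* if it spans $M_n(K)$ over $K$. By Burnside's theorem, a representation of a $k$-algebra on $K^n$ is absolutely simple if and only if its image is full. We use the following standard facts.

(a) If $S\subset M_n(K)$ is full and ${\rm tr}(S)\subset k$, then $\dim_kS\le n^2$. Indeed, if the $s_i\in S$ form a basis of $M_n(K)$, the map $s\mapsto({\rm tr}(ss_i))_i$ is injective.

(b) Two finite dimensional modules over a $k$-algebra which have the same traces have the same composition factors.

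(c) Let $O\supset k$ be a discrete valuation ring with fraction field $F$, and let a $k$-algebra act on $F^n$. The reductions of any two stable $O$-lattices have the same composition factors (Brauer–Nesbitt).

(d) A prime PI algebra is isomorphic to a full subalgebra of $M_n(K)$, for some $n$ and some algebraically closed field $K\supset k$ (Posner's theorem, see [MR, 13.6]).

(e) In an algebra with ACC, some finite product of prime ideals is zero.

(f) A graded module over a $\mathbb Z$-graded ring is noetherian as soon as its graded submodules satisfy the ascending chain condition [NV, 5.4]. Apply this to a $\mathbb Z$-graded algebra $R$, viewed as a module over $R\otimes R^{op}$. If $R$ does not have ACC, it has an infinite strictly ascending chain of graded ideals.

**1.1. The trace ring.** Let $F\supset k$ be a field and let $S\subset M_n(F)$ be a full subalgebra. Let $T\subset F$ be the $k$-algebra generated by ${\rm tr}(S)$, and let $F_0$ be its fraction field. Put $B=F_0S$ and $m=n^2$.

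Fix a basis $s_1,\dots,s_m$ of $M_n(F)$ contained in $S$. The element $\delta=\det({\rm tr}(s_is_j))$ of $T$ is nonzero, and Cramer's rule gives
$$S\subset\bigoplus_i\delta^{-1}Ts_i.\tag{1}$$
Thus $B=\bigoplus_iF_0s_i$ and $B\otimes_{F_0}F=M_n(F)$. In particular the ring $B$ is simple.

**Lemma 1.** *Let $I$ be a nonzero ideal of $S$ and let $x\in B$. There is a nonzero $\tau\in T$ such that $T\tau x\subset I$.*

*Proof.* The set $J=\{s\in S\mid Ts\subset S\}$ is an ideal of $S$ and a $T$-module. We first recall Razmyslov's argument showing that $J\ne0$. Consider the Capelli polynomial
$$c(x_1,\dots,x_m;y)=\sum_{\sigma\in \mathfrak S_m}{\rm sgn}(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(m)}y_m .$$
It does not vanish on $M_n(F)$. Indeed, let $x_r=E_{i_rj_r}$ run through the matrix units, and take $y_0=E_{1i_1}$, $y_m=E_{j_m1}$, and $y_r=E_{j_ri_{r+1}}$ for $0<r<m$. Only $\sigma=1$ contributes. Since $c$ is multilinear and $S$ is full, $c$ does not vanish on $S$.

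As a function of the $x_i$, the polynomial $c$ is an alternating $m$-linear map on a space of dimension $m$. Left multiplication by $s$ on this space has trace $n\,{\rm tr}(s)$. Hence
$$\sum_ic(x_1,\dots,sx_i,\dots,x_m;y)=n\,{\rm tr}(s)\,c(x_1,\dots,x_m;y).$$
The $k$-span of the values of $c$ on $S$ is therefore a nonzero $T$-module contained in $S$. So $J\neq0$.

Since $B$ is simple, $F_0J=F_0I=B$. Thus $F_0JI=B$. As $JI$ is a $T$-module, there is a nonzero $\tau\in T$ with $\tau x\in JI$. Then $T\tau x\subset JI\subset I$. $\square$

**1.2. The criterion.** Let $R$ be an algebra and let $Z$ be a finite dimensional simple $R$-module. Then ${\rm End}_k(Z)$ is a simple $R$-bimodule. An *infinite layer of type $Z$* is a pair of ideals $I_2\subset I_1$ of $R$ such that $I_1/I_2$ is a direct sum of infinitely many copies of ${\rm End}_k(Z)$. An algebra with an infinite layer does not have ACC.

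Let $O\supset k$ be a discrete valuation ring, with fraction field $F$ and residue field $\kappa$. Let $N$ be a free $O$-module of finite rank $n$ on which $R$ acts $O$-linearly. Put $N_F=N\otimes_OF$ and $N_\kappa=N\otimes_O\kappa$.

**Proposition 2.** *Suppose that*

(i) *the module $N_F$ is absolutely simple,*

(ii) *the module $Z\otimes_k\kappa$ is a composition factor of $N_\kappa$,*

(iii) *the trace of some element of $R$ on $N_\kappa$ does not belong to $k$.*

*Then every ideal $I$ of $R$ such that $IZ\ne0$ contains an infinite layer of type $Z$.*

*Proof.* Let $S$ be the image of $R$ in ${\rm End}_F(N_F)$. It is full by (i), and we use the notation of 1.1. The image $\bar I$ of $I$ in $S$ is nonzero by (ii).

The ring $O_0=O\cap F_0$ contains $T$, and it is either a discrete valuation ring or the field $F_0$. Let $\mathfrak m_0$ be its maximal ideal and $\kappa_0\subset\kappa$ its residue field. By (iii), the image $\bar T$ of $T$ in $\kappa_0$ contains an element which is transcendental over $k$. Thus $\dim_k\bar T=\infty$.

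Put $\Lambda=O_0S$. By (1) this is a free $O_0$-module of rank $n^2$, and a basis of $\Lambda$ is an $F$-basis of ${\rm End}_F(N_F)$. So $O\Lambda$ is a lattice in ${\rm End}_F(N_F)$, stable under $R\otimes R^{op}$, with reduction
$$(\Lambda/\mathfrak m_0\Lambda)\otimes_{\kappa_0}\kappa .$$
Another stable lattice is ${\rm End}_O(N)$, whose reduction is $N_\kappa\otimes_\kappa N_\kappa^*$. By (ii) and 1.0(c), both reductions have the composition factor ${\rm End}_k(Z)\otimes\kappa$.

Choose a composition factor $Y$ of the $R\otimes R^{op}\otimes\kappa_0$-module $\Lambda/\mathfrak m_0\Lambda$ such that ${\rm End}_k(Z)\otimes\kappa$ occurs in $Y\otimes_{\kappa_0}\kappa$. Since $Y$ is simple and finite dimensional over $\kappa_0$, its annihilator is a maximal ideal. This ideal kills ${\rm End}_k(Z)\otimes\kappa_0$, so the two simple modules have the same annihilator and are isomorphic. We obtain $O_0$-submodules $\Lambda_2\subset\Lambda_1\subset\Lambda$, stable under $R$ on both sides, such that
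$$\Lambda_1/\Lambda_2\simeq{\rm End}_k(Z)\otimes\kappa_0 .$$

Fix $x\in\Lambda_1\setminus\Lambda_2$. By Lemma 1 there is a nonzero $\tau\in T$ with $T\tau x\subset\bar I$. The sets $\bar I_j=\bar I\cap\tau\Lambda_j$, for $j=1,2$, are ideals of $S$. Division by $\tau$ gives an injective map of $R$-bimodules
$$\bar I_1/\bar I_2\longrightarrow\Lambda_1/\Lambda_2 .$$
Its image contains $\bar T\bar x$, where $\bar x\ne0$ is the class of $x$. So the image is infinite dimensional over $k$. As an $R$-bimodule the target is a direct sum of copies of ${\rm End}_k(Z)$, hence so is the image. The preimages of $\bar I_2$ and $\bar I_1$ in $I$ form the required layer. $\square$

## 2. Enveloping algebras.

**2.1. Lie algebras in PI algebras.** Let $L$ be a Lie algebra over $k$. We do not assume that $L$ is graded or finitely generated.

**Theorem 1.** *If $U(L)$ has ACC, then the image of $L$ under any homomorphism from $U(L)$ to a PI algebra is finite dimensional over $k$.*

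We need two lemmas. The first one handles semisimple factors and the second one handles solvable ideals.

**Lemma 3.** *Let $\mathfrak s$ be a finite dimensional simple Lie algebra over an algebraically closed field $K\supset k$. Let $\varphi:L\to\mathfrak s$ be a homomorphism of Lie algebras over $k$ whose image spans $\mathfrak s$ over $K$. If $\dim_k\varphi(L)=\infty$, then $U(L)$ has an infinite layer whose type is the trivial module.*

*Proof.* Let $\rho:U(L)\to{\rm End}_K(\mathfrak s)$ be the representation defined by ${\rm ad}\circ\varphi$. Its image is full and infinite dimensional over $k$. By 1.0(a) there is $u\in U(L)$ such that $z={\rm tr}\,\rho(u)$ does not belong to $k$.

Since $z$ is transcendental over $k$, there is a $k$-derivation $D$ of $K$ with $Dz\ne0$. Put $O=K[[\pi]]$ and $F=K((\pi))$. The Taylor expansion
$$\theta=\sum_{j\ge0}\frac{\pi^jD^j}{j!}:K\longrightarrow O$$
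is a homomorphism of $k$-algebras. It is the identity modulo $\pi$, and $\theta(z)\ne z$.

Using a Chevalley basis, write $\mathfrak s=\mathfrak s_0\otimes_kK$. Put $\mathfrak s_O=\mathfrak s_0\otimes O$ and $\mathfrak s_F=\mathfrak s_0\otimes F$. We have two homomorphisms $L\to\mathfrak s_O$, namely $\varphi$ and $\varphi'=(1\otimes\theta)\varphi$. Let $L$ act on
$$N=\mathfrak s_O\otimes_O\mathfrak s_O$$
by ${\rm ad}\,\varphi(x)\otimes1+1\otimes{\rm ad}\,\varphi'(x)$. We check the hypotheses of Proposition 2 with $Z=k$.

Let $\mathfrak h\subset\mathfrak s_F\oplus\mathfrak s_F$ be the $F$-span of the pairs $(\varphi(x),\varphi'(x))$. It is a Lie subalgebra. It maps onto the first factor, and also onto the second one because $\theta$ takes a nonzero determinant to a nonzero determinant. As $\mathfrak s_F$ is simple, $\mathfrak h$ is either the whole direct sum or the graph of an automorphism. In the second case the two actions of $U(L)$ on $\mathfrak s_F$ would be conjugate, and taking the trace of $u$ would give $\theta(z)=z$. Therefore $\mathfrak h=\mathfrak s_F\oplus\mathfrak s_F$, and $N_F$ is absolutely simple. This is (i).

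The reduction of $N$ is $\mathfrak s\otimes_K\mathfrak s$. The Killing form maps it onto the trivial module, which gives (ii).

Suppose that all traces of elements of $U(L)$ on $\mathfrak s\otimes_K\mathfrak s$ lie in $k$. By Newton's formulas the characteristic polynomial of $u$ on this module has coefficients in $k$, so its roots lie in $k$. The bracket makes $\mathfrak s$ a quotient of $\mathfrak s\otimes_K\mathfrak s$. Hence $z\in k$, a contradiction. This proves (iii). $\square$

The next lemma extends the classical observation that differential ideals in a ring of differential polynomials do not satisfy the ascending chain condition [Ri]. The comparison of filtrations in its proof is a familiar argument in the theory of Gelfand–Kirillov dimension [KL].

**Lemma 4.** *Suppose that $U(L)$ has ACC. If $M$ is an ideal of finite codimension in $L$, then so is $[M,M]$.*

*Proof.* After dividing by $[M,M]$ we may assume that $M$ is abelian, and we must show that $\dim M<\infty$. Put $\mathfrak q=L/M$ and $d=\dim\mathfrak q$.

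Let $E'$ be a $\mathfrak q$-submodule of a symmetric power $S^j(M)$. Then $E'\oplus S^{>j}(M)$ is an ${\rm ad}\,L$-stable ideal of $S(M)=U(M)$. The left ideal which it generates in $U(L)$ is two-sided. By the Poincaré–Birkhoff–Witt theorem, its intersection with $S(M)$ is $E'\oplus S^{>j}(M)$. Hence every $S^j(M)$ is a noetherian $U(\mathfrak q)$-module.

Assume that $\dim M=\infty$. Let $U_n$ be the standard filtration of $U(\mathfrak q)$. Choose a finite dimensional generating subspace $M_0\subset M$ and put $M_n=U_nM_0$. This sequence is strictly increasing, so $\dim M_n>n$. Take $j=d+1$ and set
$$E=(M^{\otimes j})^{\mathfrak S_j}\simeq S^j(M),\qquad A=(U(\mathfrak q)^{\otimes j})^{\mathfrak S_j}.$$
Let $E_n$ and $A_n$ be the filtrations by total degree. Since $E_{jn}$ contains $S^j(M_n)$, we have
$$\dim E_{jn}\ge\binom{n+j}{j}.\tag{2}$$

By Noether's theorem on invariants of finite groups, ${\rm gr}\,A=(S(\mathfrak q)^{\otimes j})^{\mathfrak S_j}$ is a finitely generated algebra, and ${\rm gr}\,E=(({\rm gr}\,M)^{\otimes j})^{\mathfrak S_j}$ is a finitely generated module over it. Choose $r\ge1$ such that both are generated in degrees at most $r$, and such that $E_r$ generates $E$ over $U(\mathfrak q)$. Then
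$$E_n\subset A_rE_{n-1}\qquad\text{for all } n>r.$$

The Lie algebra $\mathfrak q$ acts on $E$ through its diagonal embedding in $A_1$, and $[\mathfrak q,A_r]\subset A_r$. Thus $A_rU_n\subset U_nA_r$ for all $n$. Since $A_rE_r$ is finite dimensional, it is contained in $U_cE_r$ for some $c$.

We claim that $E_{r+n}\subset U_{cn}E_r$ for all $n\geq 0$. This is clear for $n=0$. If it holds for $n$, then
$$E_{r+n+1}\subset A_rU_{cn}E_r\subset U_{cn}A_rE_r\subset U_{c(n+1)}E_r .$$
Hence $\dim E_n$ is bounded by a polynomial of degree $d$ in $n$. This contradicts (2), because $j=d+1$. $\square$

*Proof of the theorem.* Let $A$ be the image of $U(L)$. It is a PI algebra with ACC. By 1.0(e) there are prime ideals $P_1,\dots,P_l$ of $A$ whose product is zero.

Fix $i$. By 1.0(d), $A/P_i$ is a full subalgebra of $M_n(K)$ with $K$ algebraically closed. The $K$-span of the image of $L$ is a Lie subalgebra of $\mathfrak{gl}_n(K)$ which acts irreducibly on $K^n$. It is therefore reductive, say $\mathfrak z\oplus\mathfrak s_1\oplus\cdots\oplus\mathfrak s_p$, with $\mathfrak z$ abelian and each $\mathfrak s_a$ simple.

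The projection of $L$ to $\mathfrak z$ factors through $L/[L,L]$, which is finite dimensional by Lemma 4. The projection of $L$ to each $\mathfrak s_a$ has finite dimensional image by Lemma 3. So the image of $L$ in $A/P_i$ is finite dimensional.

It follows that the kernel $M$ of $L\to\prod_iA/P_i$ has finite codimension. Its image in $A$ lies in the nilpotent ideal $\bigcap_iP_i$. Hence some term of the derived series of $M$ maps to zero in $A$. By repeated use of Lemma 4, this term has finite codimension in $L$. $\square$

**Corollary 5.** *Suppose that $L$ is a Lie subalgebra of a PI algebra, for instance of a matrix algebra over a commutative $k$-algebra. The following are equivalent:*

(a) *$L$ is finite dimensional,*

(b) *the Poisson ideals of $S(L)$ satisfy the ascending chain condition,*

(c) *$U(L)$ has ACC.*

*The same holds if $L$ has a solvable ideal of finite codimension.*

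*Proof.* Hilbert's basis theorem shows that (a) implies (b). Passing to associated graded ideals turns a strictly ascending chain in $U(L)$ into a strictly ascending chain of Poisson ideals, so (b) implies (c). Finally (c) implies (a), by Theorem 1 in the first case and by Lemma 4 in the second. $\square$

**2.2. Loop algebras and affine algebras.** Let $\mathfrak g$ be a finite dimensional simple Lie algebra. An automorphism of finite order $m$ defines a $\mathbb Z/m$-grading $\mathfrak g=\bigoplus\mathfrak g_j$. The corresponding *loop algebra* is $\bigoplus_{j\in\mathbb Z}\mathfrak g_jt^j$, and the *current algebra* is $\bigoplus_{j\ge0}\mathfrak g_jt^j$.

**Theorem 2.** *Let $L$ be a loop algebra, a current algebra, an affine Kac–Moody algebra, or the derived algebra of an affine Kac–Moody algebra. Then $U(L)$ does not have ACC, and the Poisson ideals of $S(L)$ do not satisfy the ascending chain condition.*

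*Proof.* As in the proof of Corollary 5, the second claim follows from the first. Loop and current algebras are infinite dimensional, and they embed in ${\rm End}_k(\mathfrak g)\otimes k[t,t^{-1}]$. So Corollary 5 applies to them.

Let $L$ be an affine Kac–Moody algebra with canonical central element $c$. By [Kac, Chapters 7 and 8], the quotient $L_0=[L,L]/kc$ is a loop algebra, and $L/kc=L_0\rtimes k\partial$ with $\partial=t\,d/dt$. The first fact settles the case of $[L,L]$.

By 1.0(f), $U(L_0)$ has an infinite strictly ascending chain of ideals $I_n$ which are graded by the degree in $t$. They are stable under ${\rm ad}\,\partial$. The spaces $\bigoplus_{j\ge0}I_n\partial^j$ thus form a strictly ascending chain of ideals in $U(L/kc)$, which is a quotient of $U(L)$. $\square$

**Example.** For $L=\mathfrak g\otimes k[t]$ a chain can be written down directly. Let $(\ ,\ )$ be the Killing form. Define an action on $(k\oplus\mathfrak g\oplus k)\otimes k[t]$ by
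$$\rho(x\otimes f)=\begin{pmatrix}0&-f'\,(x,\cdot)&0\\ 0&f\,{\rm ad}\,x&f'x\\ 0&0&0\end{pmatrix}.$$
This is a representation, by the Leibniz rule and the invariance and symmetry of the form. The Casimir element $\Omega\in U(\mathfrak g)$ acts as the projection to the middle summand. Hence
$$\rho\big((1-\Omega)(x\otimes f)(y\otimes t)(1-\Omega)\big)=-(x,y)\,f'\,E_{13}.$$
So the image of $U(L)$ contains the whole corner $k[t]E_{13}$. This corner is killed by $\rho(L)$ on both sides. Therefore $\rho^{-1}(PE_{13})$ is an ideal of $U(L)$ for every $k$-subspace $P\subset k[t]$, and different subspaces give different ideals.

**Remark.** Theorem 2 shows that the word "radical" cannot be removed from the theorem of [LS]. For affine algebras our chains lie at level zero, in agreement with the simplicity theorem of [BS].

## 3. Yangians and quantum affine algebras.

**3.1. Hopf algebras with a spectral parameter.** Let $H$ be a Hopf algebra. Let $\Gamma$ be the additive or the multiplicative group of $k$, written multiplicatively in both cases. Suppose that $\Gamma$ acts rationally on $H$ by Hopf algebra automorphisms.

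For an $H$-module $M$ and $\gamma\in\Gamma$, let $M^\gamma$ be the pull-back of $M$ by $\gamma$. The coaction $H\to H\otimes k[\Gamma]$ makes $M\otimes k[\Gamma]$ a family of $H$-modules whose fiber at $\gamma$ is $M^\gamma$. Duals are defined with the antipode, so that the coevaluation $k\to M\otimes M^*$ is $H$-linear.

Let $\mathcal C$ be a class of finite dimensional $H$-modules, stable under subquotients, tensor products, duals and the twists $M\mapsto M^\gamma$. Consider the following two conditions.

(A) If $M,M'\in\mathcal C$ are simple, then $M^\gamma\otimes M'$ is simple for some $\gamma\in\Gamma$.

(B) There are a simple module $V\in\mathcal C$ and a composition factor $X$ of $V\otimes V^*$ such that $X^\gamma\not\simeq X$ for some $\gamma\in\Gamma$.

**Proposition 6.** *Assume* (A) *and* (B). *Let $Z\in\mathcal C$ be simple. Then every ideal $I$ of $H$ with $IZ\ne0$ contains an infinite layer of type $Z$.*

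*Proof.* Consider the family of $H$-modules over $\Gamma\times\Gamma$ whose fiber at $(a,b)$ is
$$V^a\otimes(V^*)^b\otimes Z.$$
Let $O$ be the local ring of $\Gamma\times\Gamma$ at the generic point of the diagonal. It is a discrete valuation ring with residue field $\kappa=k(\Gamma)$. Let $N$ be the localization of the family at this point. We check the hypotheses of Proposition 2.

By (A) we can choose $\gamma$ such that $V^\gamma\otimes V^*$ is simple, and then $\gamma'$ such that $(V^\gamma\otimes V^*)^{\gamma'}\otimes Z$ is simple. So the image of $H$ is full in the fiber at $(\gamma\gamma',\gamma')$. Fullness is expressed by the nonvanishing of a determinant, hence it also holds at the generic point of $\Gamma\times\Gamma$. This is (i).

Over the diagonal the fibers are the modules $(V\otimes V^*)^a\otimes Z$. The coevaluation of $V$ embeds the constant family with fiber $Z$ in this family. This gives (ii).

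Suppose that (iii) fails. Then the traces on $(V\otimes V^*)^a\otimes Z$ do not depend on $a$. By 1.0(b), the composition factors of all the modules $X^a\otimes Z$ belong to one finite set. The same is then true for the modules $X^a\otimes Z\otimes Z^*$. Now $X^a$ is a submodule of $X^a\otimes Z\otimes Z^*$, so the isomorphism class of $X$ has a finite $\Gamma$-orbit. The group $\Gamma$ is divisible and has no proper subgroup of finite index. Hence $X^a\simeq X$ for all $a$, which contradicts (B). $\square$

**3.2. The quantum groups.** Let $H$ be one of the following Hopf algebras.

1. The Yangian of a complex simple Lie algebra.
2. An untwisted quantum affine algebra without the degree generator, over $\mathbb C$, with $q$ not a root of unity.
3. A quantum affine algebra of any affine type without the degree generator, over the algebraic closure of $\mathbb C(q)$.

In cases 2 and 3 we also allow the quotient at trivial central charge, that is, the quantum loop algebra. In case 1 the additive group acts by the shift automorphisms, and $\mathcal C$ is the class of all finite dimensional modules. In cases 2 and 3 the multiplicative group acts through the loop grading, and $\mathcal C$ is the class of finite dimensional modules of type 1.

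We use two known results.

(a) The simple modules in $\mathcal C$ are classified by their Drinfeld polynomials. The trivial module is the only one whose polynomials are all constant, and every other simple module has a nonzero weight. Twisting by $\gamma$ translates the roots of these polynomials by $\pm\gamma$ in case 1, and multiplies them by a nonzero power of $\gamma$ in cases 2 and 3. See [CP1, Chapter 12], and [CP2] for the twisted types.

(b) If $M,M'\in\mathcal C$ are simple, then $M^\gamma\otimes M'$ is simple for all but finitely many $\gamma$. This is the usual consequence of the cyclicity criteria for tensor products, which show that for all but finitely many $\gamma$ both this module and its dual are generated by their highest weight vectors. See [GW, Section 7] in case 1, [C] and [CH] in case 2, and [K, Section 9] in case 3.

**Theorem 3.** *Let $Z\in\mathcal C$ be simple. Every ideal $I$ of $H$ with $IZ\neq0$ contains ideals $I_2\subset I_1$ of $H$ such that $I_1/I_2$ is a direct sum of infinitely many copies of ${\rm End}_k(Z)$. In particular $H$ does not have ACC. In cases 2 and 3, the quantum affine algebra with its degree generator does not have ACC either.*

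*Proof.* Condition (A) follows from (b). For (B), let $V$ be any nontrivial simple module in $\mathcal C$. The module $V\otimes V^*$ has a nonzero weight, so it has a nontrivial composition factor $X$. One of the Drinfeld polynomials of $X$ has a finite nonempty set of roots. By (a) this set is moved by some twist, so (B) holds. The first claim is now Proposition 6. Taking $I=H$ gives the second one.

The algebra with the degree generator is $\bigoplus_{j\in\mathbb Z}HD^j$, where conjugation by $D$ acts by a scalar on each homogeneous component of $H$. By 1.0(f), $H$ has an infinite strictly ascending chain of graded ideals $I_n$. The ideals $\bigoplus_jI_nD^j$ form the required chain. $\square$

**Remark.** If $Z$ is the trivial module, every $k$-subspace between $I_2$ and $I_1$ is an ideal. Thus the lattice of ideals of $H$ has an interval isomorphic to the lattice of all subspaces of an infinite dimensional vector space. By Lemma 3 the same holds for the enveloping algebra of a loop algebra or of a current algebra.
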